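# Many-body bound states of the dilute Bose polaron: exact energies, spectral weights and statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational theory predicts a series of metastable many-body bound states between the attractive and repulsive Bose polarons. We prove that such states appear in the spectrum of the full microscopic Hamiltonian. The result holds for an impurity of any mass in a repulsive three-dimensional Bose gas of low density $n$, uniformly in the volume. Every vacuum level of the impurity with $k$ bosons that is stable against breakup sets the position of a spectral line. Its weight is asymptotically $\zeta_0n^k$ in injection spectroscopy and $\zeta_1n^{k-1}$ in molecular spectroscopy, with explicit few-body coefficients that are positive for cluster ground states. A line with nonzero coefficient has energy variance $O(n\log(1/n))$, and its state carries exactly $k$ bosons at the impurity in the dilute limit. The attractive polaron energy converges to the bottom of this ladder. No ansatz, Bogoliubov approximation or weak-coupling assumption is used.

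## I. INTRODUCTION

An impurity in a quantum fluid is one of the simplest settings in which a quasiparticle forms. In a Bose gas the problem has a special feature: once the impurity can bind one atom, statistics does not prevent it from binding more. The spectrum on the repulsive side of a Feshbach resonance then reflects a competition between repeated binding and the repulsion among the bound atoms [1,2].

For a static impurity in an ideal condensate, the result is a ladder of equally spaced molecular lines with no lower end [3–5]. Mostaan, Goldman and Grusdt [6] included boson repulsion through a product ansatz, made of an arbitrary state of the dimer orbital and a coherent state of the remaining modes. They found non-Gaussian metastable states between the two polaron branches, and argued that the lowest one is the attractive polaron. Their theory is designed for heavy impurities and for a chemical potential far below the dimer binding energy.

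Other work supports parts of this picture. Few-excitation and Gaussian wave functions capture Efimov clusters [7,8], and the virial expansion shows trimer features at high temperature [9]. Vacuum clusters with repulsion were studied in Refs. [10,11]. More recently, dimer–trimer hybridization was observed in a condensate [12], and multiboson branches were computed on small one-dimensional lattices [13]. Rigorous work has derived effective polaron Hamiltonians in the mean-field and Gross–Pitaevskii scaling limits [14,15].

To our knowledge, the existence and weights of the multiboson lines have not been derived for an interacting gas in the thermodynamic limit. The difficulty is that the $k$th line has a weight of only $n^k$, and it can lie inside the continuum of more deeply bound states.

Here we solve this problem at low density, for every fixed $k$ and every mass ratio. We expand in the number of bosons that feel the impurity, and keep the interaction among all bosons exact. Section II sets up the expansion and Sec. III states the results. Section IV compares them with earlier methods, and Sec. V concludes. The appendices contain the proofs.

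## II. THEORETICAL FORMALISM

### A. Model

We consider $N$ bosons of mass $m$ and an impurity of mass $M\in(0,\infty]$ in a periodic cube of side $L$. We write $n=N/L^3$ and $\kappa=m/M$. The boson–boson potential $v$ and the impurity–boson potential $V$ are bounded and radial, and vanish beyond a range $r_0$. We assume $v\ge0$ everywhere and $v\ge c>0$ near the origin. Our units are $\hbar=2m=r_0=1$.

The gas Hamiltonian is

$$H_B^N=\sum_ip_i^2+\sum_{i<j}v_{ij}.$$

It has ground energy $e_N$ and a positive, translation-invariant ground state $\Omega_N$. We use the Lee–Low–Pines frame at zero total momentum, with positions $y_i$ measured from the impurity. The full Hamiltonian is then

$$H=K+\sum_iV_i,\qquad K=H_B^N-e_N+\kappa P^2, \tag{1}$$

where $P=\sum_ip_i$ and $V_i=V(y_i)$. Thus $K\ge0$ and $K\Omega_N=0$. We let operators act on wave functions of any permutation symmetry. This changes no ground energy, because ground states are positive and hence symmetric.

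The limit $L\to\infty$ is always taken before $n\to0$. We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ for all small $n$ and all $L\ge L_0(n)$, with $C$ independent of $n$ and $L$. Likewise, $o(1)$ means $\lim_{n\to0}\limsup_{L\to\infty}|\cdot|=0$. Constants may depend on $v$, $V$, $\kappa$, $k$, the initial orbital and the chosen energy window.

### B. Vacuum clusters and initial states

The impurity and $k$ bosons in infinite space are described by

$$h_k=\sum_{i=1}^k(p_i^2+V_i)+\kappa\Big(\sum_{i=1}^kp_i\Big)^2+\sum_{i<j}v_{ij}. \tag{2}$$

Let $E_k=\inf\operatorname{spec}h_k$ and $E_0=0$. Since $v\ge0$, the HVZ theorem places the start of the essential spectrum at $E_{k-1}$. Hence $E_k\le E_{k-1}$, and we set $E_\infty=\lim_kE_k$. Eigenvalues below $E_{k-1}$ are discrete and have exponentially decaying eigenfunctions [16]. We call such an eigenvalue a *$k$-boson level* if it has a symmetric eigenfunction.

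We also need the zero-energy scattering state of $k$ bosons without the impurity,

$$f_k(y)=\mathbb E_y\exp\Big[-\int_0^\infty\sum_{i<j}v\big(B_i(t)-B_j(t)\big)\,dt\Big]. \tag{3}$$

The $B_i$ are independent Brownian motions with generator $\nabla^2$, started at $y_i$. We have $0<f_k\le1$, and $f_k\to1$ when all particles are far apart. In particular $f_0=f_1=1$.

Injection spectroscopy starts from a bare impurity, and molecular spectroscopy from a preformed dimer. We label the two normalized initial states by $s=0,1$:

$$\Psi_0=\Omega_N,\qquad \Psi_1\propto\hat\psi^\dagger(\eta)\,\Omega_{N-1}.$$

Here $\eta\ge0$ is a normalized, integrable orbital, in practice the dimer wave function. The spectral function $\mathcal A_s$ is the spectral measure of $H$ in the state $\Psi_s$. The corresponding few-body functions are

$$F_{k,0}=f_k,\qquad F_{k,1}(y)=\sum_{i=1}^k\eta(y_i)\,f_{k-1}(y_{\setminus i}), \tag{4}$$

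where $y_{\setminus i}$ omits $y_i$.

### C. Expansion in the number of participating bosons

For a set $S$ of boson labels, let $H_S=K+\sum_{i\in S}V_i$ and $G_S=(z-H_S)^{-1}$. Only the bosons in $S$ feel the impurity, but all bosons interact with each other. Define

$$X_S=\sum_{T\subset S}(-1)^{|S|-|T|}G_T,\qquad Y_S=\sum_{i\in S}V_iX_{S\setminus i}.$$

From $(z-H_S)G_T=1-\sum_{i\in S\setminus T}V_iG_T$ we get $X_S=G_SY_S$ for $S\ne\emptyset$. It follows that $(z-H)X_S=Y_S-\sum_{j\notin S}V_jX_S$, with $Y_S$ replaced by $1$ for $S=\emptyset$. The sum over $|S|\le k$ telescopes, giving the exact identity

$$\frac1{z-H}=\sum_{|S|\le k}X_S+\frac1{z-H}\sum_{|S|=k+1}Y_S. \tag{5}$$

This inclusion–exclusion is in the spirit of virial and connected-kernel expansions [9,17].

Two facts make Eq. (5) useful. First, $H_S$ has no spectrum below $E_{|S|}-O(n)$. The large terms with $|S|<k$ therefore drop out *exactly* at any fixed energy below $E_{k-1}$, once $n$ is small. Second, the remainder needs $k+1$ bosons near the impurity, which is rare.

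Let $h_S$ be the periodic version of Eq. (2), acting on the bosons in $S$. Appendix D proves the following.

**Proposition.** *If $\chi$ is smooth and compactly supported in $(-\infty,E_{k-1})$, then*

$$\Big\|\chi(H)\Psi_s-\sum_{|S|=k}\chi(h_S)\Psi_s\Big\|^2\lesssim n^{k+1-s}\log(1/n). \tag{6}$$

## III. RESULTS

### A. Energies and widths of the many-body bound states

Let $\varepsilon$ be a $k$-boson level and $\Pi$ the projector onto its eigenspace. Let $\Delta\subset(-\infty,E_{k-1})$ be a compact interval that contains $\varepsilon$ in its interior and no other $k$-boson level.

**Theorem 1.** *For $s=0,1$,*

$$\mathcal A_s(\Delta)=n^{k-s}\,[\zeta_s+o(1)],\qquad \zeta_s=\frac{\|\Pi F_{k,s}\|^2}{k!}, \tag{7}$$

$$\int_\Delta(E-\varepsilon)^2\,d\mathcal A_s(E)\lesssim n^{k+1-s}\log(1/n). \tag{8}$$

*If $\varepsilon=E_k$, then $\zeta_s>0$. Any closed subset of $(-\infty,E_{k-1})$ that contains no $k$-boson level has weight $O(n^{k+1-s}\log(1/n))$.*

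The overlaps in $\Pi F_{k,s}$ converge because the eigenfunctions decay exponentially. Excited levels, including Efimov states, are covered.

When $\zeta_s>0$, let $\Psi_\Delta$ be the normalized state proportional to $1_\Delta(H)\Psi_s$. This is the state selected by a pulse with window $\Delta$. Equations (7) and (8) give

$$\big\|e^{-i(H-\varepsilon)t}\Psi_\Delta-\Psi_\Delta\big\|\lesssim|t|\sqrt{n\log(1/n)}. \tag{9}$$

The state is therefore metastable. It survives for times that diverge as $n\to0$, while the level spacings stay fixed.

The ladder can be arbitrarily long. Let $\eta$ be the dimer ground state, $\varepsilon_B=-E_1>0$ its binding energy, and $U_*=\max(v*\eta^2)$. Multiplying a real $(k-1)$-boson trial state by $\eta(y_k)$ gives

$$E_k\le E_{k-1}-\varepsilon_B+(k-1)U_*,$$

since the recoil cross term has zero mean. Every $k<1+\varepsilon_B/U_*$ thus produces a line.

The two polaron branches form the ends of the ladder. At the top, Lemma 1 below gives $\|H\Psi_0\|^2\lesssim n$. All but $O(n)$ of the injection weight therefore lies in any fixed window around zero, which contains the repulsive polaron. At the bottom we have the following result.

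**Theorem 2.** *The limit $E_\infty$ is finite, and the attractive polaron energy $E_{\rm AP}=\inf\operatorname{spec}H$ satisfies*

$$E_\infty-Cn^{1/4}\le E_{\rm AP}\le E_\infty+o(1). \tag{10}$$

### B. Occupation statistics

**Theorem 3.** *Suppose $\zeta_s>0$, and put $\varphi=\Pi F_{k,s}/\|\Pi F_{k,s}\|$. Let $O$ be a bounded, number-conserving observable of the bosons within a fixed distance $r$ of the impurity. Then*

$$\langle\Psi_\Delta,O\Psi_\Delta\rangle=\langle\varphi,O\varphi\rangle+o(1). \tag{11}$$

Let $n\to0$ and then $r\to\infty$. The probability of finding exactly $k$ bosons around the impurity then tends to one. The limiting count is that of a number state, for which $g^{(2)}=1-1/k$. The bound bosons occupy the correlated wave function $\varphi$, which need not be a product of one orbital.

### C. Spectral signatures

Take $E_\infty<E<0$, and let $k$ be the smallest number with $E_k<E$. If $E$ is neither $E_{k-1}$ nor a $k$-boson level, Theorem 1 gives

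$$\mathcal A_s\big((-\infty,E]\big)=n^{k-s}\Big[\sum_{\varepsilon<E}\zeta_s(\varepsilon)+o(1)\Big]. \tag{12}$$

The sum runs over $k$-boson levels and is positive. The density exponent of the integrated signal is thus an integer staircase, which counts the bosons needed to reach the energy $E$.

Starting from a dimer gains exactly one factor of $1/n$ on every ground-state line. If $\eta$ is the dimer ground state, the dimer line has molecular weight tending to one, and the trimer line has weight of order $n$.

The quasiparticle residue of the attractive polaron is $O(n^k)$ for every $k$ with $E_k<E_{k-1}$. If the ladder never ends, as predicted for shallow static wells [11], the residue vanishes faster than any power of $n$.

## IV. COMPARISON TO EXISTING METHODS

Setting $v=0$ and $\kappa=0$ in Eq. (7) gives the weights $n^k(\int\eta)^{2k}/k!$. These are the leading terms of the Poisson weights of the ideal condensate [3–5]. For a universal dimer with scattering length $a$, the $k=1$ weight is $8\pi na^3$. With repulsion and recoil, the weight depends on correlations in the final cluster and also in the initial gas, through $f_k$.

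At vanishing density, the single-orbital energies of Ref. [6] reduce to $-k\varepsilon_B+Uk(k-1)/2$, with $U=\iint\eta^2v\,\eta^2$. This is the expectation of $h_k$ in $\eta^{\otimes k}$. For $k\ge2$ that product is not an eigenfunction, so its energy exceeds $E_k$ by an amount that persists as $n\to0$. Theorem 1 removes this error and the restriction to heavy impurities. Theorems 2 and 3 establish the dilute-limit form of two further claims of Ref. [6]: the attractive polaron lies at the foot of the ladder, and the bound states have number-state statistics.

Our results also qualify that picture. The single-orbital energies rise again at large $k$, which produces level crossings. The exact $E_k$ never increase, as noted for a two-channel model in Ref. [10]. The leading lines of different boson number can therefore merge but cannot cross. We do not exclude overfilled resonances. Below $E_{k-1}$, however, everything apart from the $k$-boson lines belongs to the smaller background of Theorem 1.

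Our theorems have three limitations:

- They are asymptotic at fixed $k$ and fixed potentials. They do not cover densities at which the condensate strongly mixes neighbouring levels, as in Ref. [12].
- They do not determine the density-induced shifts of the lines.
- Equation (9) is a lower bound on the lifetime, and we do not claim that it is sharp.

## V. CONCLUSION AND OUTLOOK

We have derived the many-body bound states of the dilute Bose polaron from the microscopic Hamiltonian, together with their leading energies, weights and local states. Each is fixed by a finite few-body problem. The formulas provide benchmarks for variational theories, and the exponents in Eq. (12) can be measured by varying the density. Natural next steps are to resolve each line on the scale of the chemical potential and to let $k$ grow as the density falls.

## APPENDIX A: DENSITY BOUNDS FOR THE GAS

Put $\xi=n^{-1/2}$ and $\mu=n\int v$. Adding a boson in the constant orbital shows that

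$$0\le e_{N'}-e_{N'-1}\le\mu\qquad(N'\le N). \tag{A1}$$

Divide the box into cubes of side $\ell\ge2$, always rounded so that $L/\ell$ is an integer. Let $\sigma_i=1$ if boson $i$ shares its cube with another boson, and $\sigma_i=0$ otherwise. Then

$$p_i^2+\sum_{j\ne i}v_{ij}\ge c_0\,\ell^{-3}\sigma_i, \tag{A2}$$

where $c_0>0$ depends only on $v$.

To see this, take a cube $Q$, a point $x'\in Q$, and a function $\phi$ with mean $\bar\phi$ on $Q$. At least one octant of the range of $v(\cdot-x')$ lies in $Q$. Hölder's inequality and the scale-invariant bound $\|\phi-\bar\phi\|_6\le C\|\nabla\phi\|_2$ give

$$\tfrac18|\bar\phi|^2\int v\le2\int_Qv(x-x')|\phi|^2+C\int_Q|\nabla\phi|^2.$$

Combining this with $\int_Q|\phi|^2\le\ell^3|\bar\phi|^2+\ell^2\int_Q|\nabla\phi|^2$ proves Eq. (A2).

**Lemma 1.** *There is $\lambda_0>0$ with the following property. For $0\le\lambda\le\lambda_0$, $N'\le N$ and any $x_0$, the ground state of $H_B^{N'}-\lambda\sum_iv(x_i-x_0)$ has $j$-point densities $\rho_j\lesssim n^j$ everywhere, for each fixed $j$. Moreover,*

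$$\sum_iv(x_i-x_0)\lesssim H_B^{N'}-e_{N'}+n. \tag{A3}$$

*Proof.* We adapt the particle-removal method used for atoms [18]. Put $W=\lambda v(\cdot-x_0)$. Let $\hat H$ be the Hamiltonian minus its ground energy, and $\Psi$ its ground state.

The upper bound in Eq. (A1) also holds in the presence of $W$. For small $\lambda_0$, Sobolev's inequality gives $W\le p^2/2+C/L^2$. Separating boson $i$ from the others and using Eq. (A2), we obtain

$$\hat H\ge\tfrac12c_0\ell^{-3}\sigma_i-2\mu.$$

Let $u(x)=e^{-|x-x_1|/\xi}$ for any centre $x_1$, and $\mathcal N_u=\sum_iu(x_i)$. For an integer $q\ge0$ put $g_i=u(x_i)^{1/2}(1+\mathcal N_u)^{q/2}$. The ground-state equation gives

$$\langle g_i\Psi,\hat Hg_i\Psi\rangle=\langle|\nabla g_i|^2\rangle\le(1+q)^2n\,\langle g_i^2\rangle.$$

Now sum over $i$. Each cube holds at most one boson with $\sigma_i=0$, so these bosons contribute at most $C(\xi/\ell)^3$ to $\mathcal N_u$. Hence

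$$\ell^{-3}\big\langle[\mathcal N_u-C(\xi/\ell)^3](1+\mathcal N_u)^q\big\rangle\le C_q\,n\,\big\langle\mathcal N_u(1+\mathcal N_u)^q\big\rangle.$$

Choose $\ell^{-3}\approx2C_qn$. Then $\langle(1+\mathcal N_u)^{q+1}\rangle\lesssim n\xi^3\langle(1+\mathcal N_u)^q\rangle$. By induction, $\langle\mathcal N_u^j\rangle\lesssim(n\xi^3)^j$.

Next apply the Feynman–Kac formula to the positive function $\Psi$ for a time $t=\xi^2$. Condition on the paths of $j$ bosons and drop all repulsion involving them. The other bosons then propagate with an operator of norm at most $e^{j\mu t}=O(1)$. Therefore

$$\rho_j(y)^{1/2}\lesssim\mathbb E_y\Big[e^{\int_0^t\sum_iW(B_i)}\,\rho_j(B(t))^{1/2}\Big].$$

For small $\lambda_0$ and large $L$, we have $\sup_x\mathbb E_x\int_0^t2W\le1/2$. Khasminskii's lemma [19] then gives $\mathbb E_xe^{2\int_0^tW}\le2$. By Cauchy–Schwarz, $\rho_j(y)\lesssim\mathbb E_y\rho_j(B(t))$.

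The heat kernel at time $\xi^2$ is at most $C\xi^{-3}e^{-|x-y|/\xi}$. Taking $u_i$ centred at $y_i$ and using Hölder's inequality,

$$\rho_j(y)\lesssim\xi^{-3j}\Big\langle\prod_i\mathcal N_{u_i}\Big\rangle\lesssim n^j.$$

Finally, the $\lambda$ derivative of the ground energy is $-\int v(x-x_0)\rho_1\ge-Cn$. Integrating from $0$ to $\lambda_0$ gives Eq. (A3). ∎

## APPENDIX B: THE GAS AFTER REMOVAL OF $k$ BOSONS

Define $\Phi_k(y)=\hat\psi(y_1)\cdots\hat\psi(y_k)\Omega_N$. This is a state of the remaining $N-k$ bosons, with $\|\Phi_k(y)\|^2=\rho_k(y)$. On that space let $P'$ be the total momentum, and put

$$R=H_B^{N-k}-e_{N-k},\qquad I(y)=\sum_{i\le k<j}v(y_i-y_j),\qquad A=R+P'^2+n.$$

With $\delta=e_N-e_{N-k}\in[0,k\mu]$, the Schrödinger equation becomes

$$(H_B^k+R+n)\Phi_k=J,\qquad J=(n+\delta-I)\Phi_k, \tag{B1}$$

where $H_B^k$ acts on $y$.

Lemma 1 gives $I(y)\lesssim R+n$. It also gives $\|I\Phi_k\|^2+\|I^{1/2}\Phi_k\|^2\lesssim n^{k+1}$, since these norms are integrals of $\rho_{k+1}$ and $\rho_{k+2}$. Thus, uniformly in $y$,

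$$\|J(y)\|^2+\|(R+n)^{-1/2}J(y)\|^2\lesssim n^{k+1}. \tag{B2}$$

**Lemma 2.** *We have $\sup_y\|A^{1/2}\Phi_k(y)\|^2\lesssim n^{k+1}\log(1/n)$.*

*Proof.* Translation invariance gives $P'\Phi_k=-(\sum_{i\le k}p_i)\Phi_k$. Equation (B1) can therefore be written as $(\tilde H+\tilde A)\Phi_k=J$, with

$$\tilde H=H_B^k-\frac1{2k}\Big(\sum_{i\le k}p_i\Big)^2,\qquad\tilde A=R+\frac{P'^2}{2k}+n.$$

The operator $\tilde H$ is elliptic with a nonnegative potential. So $e^{-\tau\tilde H}$ has a nonnegative kernel of total mass at most one.

Let $\pi_b$ project on $b\le\tilde A<2b$, for $b=n,2n,4n,\dots$. We use $\Phi_k=\int_0^\infty e^{-\tau\tilde H}e^{-\tau\tilde A}J\,d\tau$ and Eq. (B2) to get

$$\|\pi_b\Phi_k(y)\|^2\le b^{-2}\sup_{y'}\|\pi_bJ(y')\|^2\lesssim b^{-2}\min(1,b)\,n^{k+1}.$$

Multiply by $2b$ and sum over $b$. Since $A\le2k\tilde A$ and $\sum_b\min(1,1/b)\lesssim\log(1/n)$, the claim follows. ∎

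**Lemma 3.** *There is a vector $\Xi_k$, independent of $y$, with $\|\Xi_k\|^2=n^k[1+o(1)]$, such that*

$$\|\Phi_k(y)-f_k(y)\,\Xi_k\|=o(n^{k/2})$$

*uniformly for $|y_i|\le n^{-2/5}$.*

*Proof.* Put $t=n^{-9/10}$. By Eq. (B1),

$$\Phi_k=e^{-tH_B^k}e^{-t(R+n)}\Phi_k+\int_0^te^{-\tau H_B^k}e^{-\tau(R+n)}J\,d\tau.$$

We have $\|e^{-\tau(R+n)}(R+n)^{1/2}\|\le\tau^{-1/2}$. By Eq. (B2), the integral is $O(t^{1/2}n^{(k+1)/2})=o(n^{k/2})$ at every $y$.

Let $\mathsf p_t$ be the kernel of $e^{-tH_B^k}$, and $\mathsf p_t^0$ the free kernel. Put $t_0=n^{-4/5}$. In the Feynman–Kac formula, the expected interaction accumulated after time $t_0$ is $O(t_0^{-1/2})$. Corrections from the periodic box vanish as $L\to\infty$.

Drop that late interaction, and replace $\mathsf p^0_{t-t_0}(B(t_0),\cdot)$ by $\mathsf p_t^0(0,\cdot)$. For $|y_i|\le\sqrt{t_0}$, the replacement costs $O(\sqrt{t_0/t})$ in $L^1$. Hence

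$$\|\mathsf p_t(y,\cdot)-f_k(y)\,\mathsf p_t^0(0,\cdot)\|_1=o(1).$$

Since $\|\Phi_k\|\lesssim n^{k/2}$, the approximation holds with $\Xi_k=e^{-t(R+n)}\int\mathsf p_t^0(0,y')\Phi_k(y')\,dy'$.

To find $\|\Xi_k\|$ we use two published bounds [20, Theorems 2.2 and 2.4]. Let $a_B$ be the scattering length of $v$.

- In the periodic box, $e_N\le4\pi a_BnN[1+o(1)]$.
- For $q$ bosons in a Neumann cube of side $\ell$, the energy is at least $4\pi a_Bq^2\ell^{-3}(1-CY^{1/17})$. Here $Y=4\pi qa_B^3/(3\ell^3)$ must be small, and $\ell/a_B>C'Y^{-6/17}$.

Take a cube $Q$ of side $\ell\approx n^{-2/5}$ centred at the origin. Let $\nu$ be its boson number divided by $n\ell^3$. Then $\langle\nu\rangle=1$, and Lemma 1 bounds all moments of $\nu$.

For fixed small $\gamma>0$, put $\nu'=\nu\,1(\gamma\le\nu\le1/\gamma)$. The lower bound applies in this range because $2/5>6/17$. Neumann bracketing, translation invariance and the upper bound then give $\langle\nu'^2\rangle\le1+o(1)$. Also $0\le\langle\nu-\nu'\rangle\lesssim\gamma$. Hence $\langle(\nu'-1)^2\rangle\lesssim\gamma+o(1)$.

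Since $\gamma$ is arbitrary, $\nu\to1$ in probability, and so in every moment. Because $n\ell^3\to\infty$, the average of $\rho_k$ over $Q^k$ is $n^k[1+o(1)]$. The average of $f_k^2$ tends to one. Averaging $\|\Phi_k(y)\|^2$ over $Q^k$ now gives the stated norm. ∎

## APPENDIX C: LOWER BOUNDS ON THE SPECTRUM

**Lemma 4.** *Let $\mathcal N_T$ count the bosons of $T$ within distance $2\xi$ of the impurity. Then $H_T\ge E_{|T|}-Cn\,\mathcal N_T$, with $C$ independent of $T$.*

*Proof.* Choose smooth functions with $\theta^2+\bar\theta^2=1$ and gradients $O(1/\xi)$, such that $\theta=1$ for $|y|\le\xi$ and $\theta=0$ for $|y|\ge2\xi$. For $S\subset T$ put

$$\Theta_S=\prod_{i\in S}\theta(y_i)\prod_{j\in T\setminus S}\bar\theta(y_j).$$

Then $\sum_S\Theta_S^2=1$, and the IMS localization formula gives

$$H_T=\sum_S\Theta_SH_T\Theta_S-(1+\kappa)\sum_{i\in T}\big(|\nabla\theta|^2+|\nabla\bar\theta|^2\big)(y_i).$$

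The recoil cross terms cancel because $\theta\nabla\theta+\bar\theta\nabla\bar\theta=0$. The last sum is $O(n\mathcal N_T)$.

On the support of $\Theta_S$ we have $H_T=H_S$. Drop the repulsion between $S$ and the other bosons. Those bosons contribute at least $-|S|\mu$, by Eq. (A1). At a fixed value of their total momentum, what remains is a moving $|S|$-boson cluster much smaller than the box. By Galilean invariance, its energy is at least $E_{|S|}\ge E_{|T|}$. Finally, $\sum_S|S|\Theta_S^2\le\mathcal N_T$. ∎

**Lemma 5.** *We have $E_\infty>-\infty$ and $H\ge E_\infty-Cn^{1/4}$.*

*Proof.* Consider the ground state of the impurity with any $N'\le N$ bosons. Let $\hat H$ be the Hamiltonian minus its ground energy.

Adding a boson in the constant orbital costs at most $2\mu$ for large $L$. At fixed $p_i$, the impurity and the other $N'-1$ bosons have energy at least their zero-momentum ground energy, by the diamagnetic inequality. Thus

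$$\hat H\ge p_i^2+V_i+\sum_{j\ne i}v_{ij}-2\mu.$$

Repeat the first step of Lemma 1 with $q=0$ and $u(y)=e^{-|y|/\xi}$. Use half of the repulsion in Eq. (A2). The other half gives

$$\sum_iu(y_i)\Big[V_i+\tfrac12\sum_{j\ne i}v_{ij}\Big]\ge-C.$$

Indeed, the range of $V$ is covered by finitely many cubes within which $v_{ij}\ge c$. A cube holding $j$ bosons contributes at least $cj(j-1)/4-\|V\|_\infty j$. We obtain

$$\ell^{-3}\big[\langle\mathcal N_u\rangle-C(\xi/\ell)^3\big]\lesssim1+n\langle\mathcal N_u\rangle.$$

Choosing $\ell^3\approx n^{-3/4}$ gives $\langle\mathcal N_u\rangle\lesssim n^{-3/4}$, uniformly in $N'$.

Now fix one small $n$, take $N'=k$, and let $L\to\infty$. The ground energy is at least $-C\|V\|_\infty\langle\mathcal N_u\rangle$, and its upper limit is at most $E_k$. So $E_k$ is bounded below independently of $k$.

For $N'=N$, apply Lemma 4 with $T$ the set of all bosons. Since $\mathcal N_T\le e^2\mathcal N_u$, the second claim follows. ∎

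## APPENDIX D: CONTROL OF THE EXPANSION

We use the Helffer–Sjöstrand formula [21]. For $\chi\in C_c^\infty(\mathbb R)$ and any self-adjoint $H$,

$$\chi(H)=\int(z-H)^{-1}\,dm_\chi(z). \tag{D1}$$

The measure $m_\chi$ has compact support and satisfies $|dm_\chi|\le C_q|\mathrm{Im}\,z|^q\,d^2z$ for every $q$. Call an operator *tame* if its norm on this support is $O(|\mathrm{Im}\,z|^{-q})$ for some $q$. Tame operators have integrals that are bounded uniformly in $n$ and $L$.

Fix $r\ge1$. Put $w_i=\max(r,|y_i|)^2$ and $w_S=\prod_{i\in S}w_i$. Note that $w_i^{-2}$ is integrable in three dimensions. All label sets below have size bounded in terms of $k$.

**Lemma 6.** *(a) If $\omega$ is a product of a bounded number of factors $w_i^{\pm1}$, then $(K+1)^{1/2}\omega G_S\omega^{-1}(K+1)^{1/2}$ is tame.*

*(b) For disjoint $S$ and $T$, the operator $w_Sw_T^{-1}X_Sw_Sw_T$ is tame. The same holds with $Y_S$ in place of $X_S$.*

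*Proof.* Part (a) is a Combes–Thomas argument [22]. The ground-state representation gives $K=\mathcal D^*\mathcal D$, where

$$\mathcal D=\Omega_N\Big(\nabla_1,\dots,\nabla_N,\sqrt\kappa\sum_j\nabla_j\Big)\Omega_N^{-1}.$$

For $\alpha\le1/r$, define $\omega_\alpha$ by replacing each $w_i$ with $\max(1,\alpha|y_i|)^2$. Conjugation by $\omega_\alpha$ shifts $\mathcal D$ by a function of size $O(\alpha)$. It therefore changes $H_S$ by a form bounded by $C\alpha(K+1)$.

Since $H_S-K$ is bounded, we have $\|(K+1)^{1/2}G_S(K+1)^{1/2}\|\lesssim|\mathrm{Im}\,z|^{-1}$. Take $\alpha$ to be a small multiple of $|\mathrm{Im}\,z|$. The Neumann series then converges, which proves (a) for $\omega_\alpha$. The functions $(\omega/\omega_\alpha)^{\pm1}$ and their gradients are bounded by powers of $1/\alpha$. The product rule for $\mathcal D$ extends the bound to $\omega$.

Part (b) follows by induction on $|S|$, starting from $X_\emptyset=G_\emptyset$. For $i\in S$,

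$$w_Sw_T^{-1}V_iX_{S\setminus i}w_Sw_T=(w_i^2V_i)\;w_{S\setminus i}\,w_{T\cup i}^{-1}\,X_{S\setminus i}\,w_{S\setminus i}\,w_{T\cup i}.$$

The factor $w_i^2V_i$ is bounded, which proves the claim for $Y_S$. Part (a) and $X_S=G_SY_S$ give it for $X_S$. ∎

**Lemma 7.** *Suppose vectors $a_S$, indexed by sets with $|S|=j$, satisfy*

$$\|w_Sw_T^{-1}a_S\|^2\le\beta L^{-3(j+|T|)}$$

*for all $T$ disjoint from $S$ with $|T|\le j$. Then $\sum_S\|a_S\|^2\le\beta n^j$ and*

$$\sum_{S\ne S'}|\langle a_S,a_{S'}\rangle|\lesssim\beta n^{j+1}.$$

*Proof.* The first claim is immediate. For the second, multiply $a_S$ by $w_{S\setminus S'}/w_{S'\setminus S}$ and $a_{S'}$ by the inverse. Cauchy–Schwarz gives $|\langle a_S,a_{S'}\rangle|\le\beta L^{-3|S\cup S'|}$. There are $O(N^l)$ pairs with $|S\cup S'|=l$, and $j+1\le l\le2j$. ∎

**Proof of the Proposition.**

*Step 1: the initial states.* Let $\Phi_{j,s}(y)=\hat\psi(y_1)\cdots\hat\psi(y_j)\Psi_s$, so that $\Phi_{j,0}=\Phi_j$. For $s=1$, up to a normalization factor $1+O(n)$,

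$$\Phi_{j,1}(y)=\sum_i\eta(y_i)\Phi_{j-1}(y_{\setminus i})+\hat\psi^\dagger(\eta)\Phi_j(y), \tag{D2}$$

where the amplitudes on the right refer to $\Omega_{N-1}$. By Lemma 1 and $\eta\in L^1$, the last term has squared norm $O(n^j)$ at every $y$.

In first quantization, $\Psi_s=[(N-j)!/N!]^{1/2}\Phi_{j,s}$. Hence, for nonempty $S$,

$$\|w_S^{-1}\Psi_s\|^2\lesssim n^{-s}L^{-3|S|}. \tag{D3}$$

*Step 2: reduction to $k$ participating bosons.* By Lemma 4, $\chi(H_T)=0$ whenever $|T|<k$ and $n$ is small. So the integral of $X_S$ against $m_\chi$ vanishes for $|S|<k$ and equals $\chi(H_S)$ for $|S|=k$.

By Lemma 6 and Eq. (D3), the vectors $Y_S\Psi_s$ with $|S|=k+1$ satisfy Lemma 7 with $\beta\lesssim n^{-s}|\mathrm{Im}\,z|^{-q}$. Integrating Eq. (5) gives

$$\Big\|\chi(H)\Psi_s-\sum_{|S|=k}\chi(H_S)\Psi_s\Big\|^2\lesssim n^{k+1-s}. \tag{D4}$$

Lemma 6 also gives, for $|S|=k$,

$$\|w_Sw_T^{-1}\chi(H_S)w_Sw_T\|\lesssim1. \tag{D5}$$

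The operator $h_S$ is $H$ for a box containing only $k$ bosons, up to the constant $e_k\to0$. It also commutes with $w_T$. So Lemma 6 and Eq. (D5) hold for $h_S$ as well.

*Step 3: decoupling the cluster from the gas.* Let $S=\{1,\dots,k\}$ and $P_S=\sum_{i\in S}p_i$. In the notation of Appendix B,

$$D:=H_S-h_S=R-\delta+I+\kappa(P+P_S)\cdot P'.$$

We have $K+\delta=H_B^k+R+I+\kappa P^2$. Thus $R$, $I$, $P_S^2$ and $\kappa P^2$ are all $\lesssim K+1$. In addition, $R$, $I$, $P'^2$ and $\delta$ are all $\lesssim A$.

Write $R=R^{1/2}R^{1/2}$ and $I=I^{1/2}I^{1/2}$. These bounds show that $(K+1)^{-1/2}\omega D\omega^{-1}A^{-1/2}$ is uniformly bounded for $\omega=1$ and for $\omega=w_S^{-1}$. The conjugation only adds bounded functions to $P$ and $P_S$.

Define $\mathcal Q(\chi)=\chi(H_S)-\chi(h_S)$. By Eq. (D1), it is the integral of $G_SD(z-h_S)^{-1}$. Since $A$ commutes with $h_S$ and $\omega$, Lemma 6(a) gives

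$$\|\omega\mathcal Q(\chi)\phi\|\lesssim\|\omega A^{1/2}\phi\|.$$

Choose $\chi_1$ of the same class as $\chi$, with $\chi_1\chi=\chi$. Then

$$\mathcal Q(\chi)=\chi_1(H_S)\mathcal Q(\chi)+\mathcal Q(\chi_1)\chi(h_S).$$

Use $\omega=w_S^{-1}$ in the first term, $\omega=1$ in the second, and Eq. (D5) in both. This yields

$$\|\mathcal Q(\chi)\phi\|\lesssim\|w_S^{-1}A^{1/2}\phi\|. \tag{D6}$$

For $s=0$, Eq. (D6) and Lemma 2 give

$$\binom Nk\|\mathcal Q(\chi)\Psi_s\|^2=\frac1{k!}\|\mathcal Q(\chi)\Phi_{k,s}\|^2\lesssim n^{k+1-s}\log(1/n).$$

For $s=1$ the same bound holds. Apply Eq. (D6) and Lemma 2 to the first term of Eq. (D2), using $A\Phi_0=n\Phi_0$ when $k=1$. Apply Eq. (D5) to the last term.

By Eqs. (D3) and (D5), Lemma 7 bounds the cross terms between different sets $S$ by $O(n^{k+1-s})$. Together with Eq. (D4), this proves Eq. (6). ∎

## APPENDIX E: PROOFS OF THE THEOREMS

**Theorem 1.** Lemma 7 gives

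$$\Big\|\sum_{|S|=k}\chi(h_S)\Psi_s\Big\|^2=\frac1{k!}\|\chi(h_S)\Phi_{k,s}\|^2+O(n^{k+1-s}). \tag{E1}$$

We first replace $h_S$ by $h_k$, with an error that vanishes as $L\to\infty$ at fixed $n$. Let $1_\varrho$ restrict all $k$ coordinates to $|y_i|\le\varrho$. The part of $\Phi_{k,s}$ outside this region contributes an amount that tends to zero as $\varrho\to\infty$, uniformly in $L$. This follows from Eq. (D5) for $h_S$, and from exponential decay for $h_k$.

Let $\theta_L$ be a smooth cutoff that equals one for $|y_i|\le L/8$ and is supported in $|y_i|\le L/5$. The two Hamiltonians agree on its support, so

$$(z-h_S)\theta_L(z-h_k)^{-1}1_\varrho=1_\varrho-[h_k,\theta_L](z-h_k)^{-1}1_\varrho.$$

The last term has norm $O(L^{-1}|\mathrm{Im}\,z|^{-1})$. By Eq. (D1), $\chi(h_S)1_\varrho=\theta_L\chi(h_k)1_\varrho+O(1/L)$. Since $\chi(h_k)$ has finite rank, the replacement is justified.

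Suppose $\chi$ vanishes at all $k$-boson levels. Then $\chi(h_k)\Phi_{k,s}=0$, because $\Phi_{k,s}$ is symmetric. Equations (6) and (E1) give

$$\int|\chi|^2\,d\mathcal A_s\lesssim n^{k+1-s}\log(1/n).$$

By Lemma 5, the spectrum of $H$ is bounded below uniformly, so compactly supported $\chi$ suffice. This proves the statement about closed sets.

Now let $\chi=1$ on $\Delta$, with support containing no other $k$-boson level. Applying the last bound to $(E-\varepsilon)\chi(E)$ proves Eq. (8). The statement about closed sets also shows that $1_\Delta(H)\Psi_s$ and $\chi(H)\Psi_s$ differ by $o(n^{(k-s)/2})$.

Lemmas 1 and 3, Eq. (D2), and exponential decay of the eigenfunctions give

$$\chi(h_k)\Phi_{k,s}=(\Pi F_{k,s})\otimes\Xi_{k-s}+o(n^{(k-s)/2}), \tag{E2}$$

with $\Xi_0=\Omega_{N-1}$. Inserting this in Eq. (E1) and using Eq. (6) proves Eq. (7). For $\varepsilon=E_k$ the eigenfunction is strictly positive, while $F_{k,s}$ is nonnegative and nonzero. Hence $\zeta_s>0$. ∎

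**Theorem 2.** Lemma 5 gives finiteness and the lower bound. Whenever $E_k<E_{k-1}$, Theorem 1 places positive spectral weight in every neighbourhood of $E_k$. So $E_{\rm AP}\le E_k+o(1)$ for each such $k$, which gives the upper bound. If there is no such $k$, then $E_\infty=0$ and $E_{\rm AP}\le\langle\Psi_0,H\Psi_0\rangle=n\int V$. ∎

**Theorem 3.** By Eq. (6), we may replace $1_\Delta(H)\Psi_s$ by $\sum_Sa_S$, where $a_S=\chi(h_S)\Psi_s$.

Take the radius in $w_i$ to be at least that of the observable. Extend $O$ by zero to states that are not symmetric in the bosons inside the ball. Each $w_i$ is constant on the ball, so it commutes with $O$. The proof of Lemma 7 then bounds the terms $\langle a_S,Oa_{S'}\rangle$ with $S\ne S'$ by $O(n^{k+1-s})$ in total.

For a diagonal term, consider the part of $a_S$ in which some boson outside $S$ lies in the ball. By Eqs. (D3) and (D5), its squared norm is at most

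$$C\sum_{j\notin S}\|w_j^{-1}a_S\|^2\lesssim n^{1-s}L^{-3k}.$$

This is smaller by a factor $n$ than $\|a_S\|^2$. On the remaining part, $O$ acts only on the bosons in $S$. Equation (E2) then gives Eq. (11) after normalization. ∎
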